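\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalize]{cleveref}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ex}{ex}

\title{Many copies of $K_{t,t}$ in $K_{2,t+1}$-free graphs from a random coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pohoata, Tidor, and Yu that
\[
\ex(n,K_{t,t},K_{2,t+1})=\Theta_t(n^2)
\]
for all $t\geq 3$. The graph is defined by the single equation $a+b=xy-f(x)g(y)$, where $f$ and $g$ are random $t$-colorings of $\F_p$.
\end{abstract}

\maketitle

\section{Introduction}

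The generalized Tur\'an number $\ex(n,H,F)$ is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can have; see Alon and Shikhelman~\cite{AS16} and the survey~\cite{GP25} for background. We give a simpler proof of the following theorem of Pohoata, Tidor, and Yu, which settled a question of Spiro.

\begin{theorem}[\cite{PTY26}]\label{thm:main}
Let $t\geq 3$ be an integer. Then
\[
\ex(n,K_{t,t},K_{2,t+1})=\Theta_t(n^2).
\]
\end{theorem}

The proof in \cite{PTY26} uses a point-plane incidence graph in $\F_q^3$, an idea drawn from Milojevi\'c, Sudakov, and Tomon~\cite{MST24}. Its points and planes come from zero sets of random polynomials of degree at most $t$, following Bukh~\cite{Buk15}. One has to determine how such a polynomial behaves on a line, delete the lines on which it vanishes, and bound the loss. Independently, Janzer, Longbrake, and Yepremyan~\cite{JLY26} used random polynomials to obtain the theorem with a larger forbidden biclique, and Taranchuk~\cite{Tar26} gave a short explicit construction when $t$ is a prime power. Our proof covers every $t$, needs no deletion, and uses no algebra beyond solving one linear equation and expanding one product.

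We first recall the easy upper bound. In a $K_{2,t+1}$-free graph, each part of a copy of $K_{t,t}$ is the entire common neighborhood of any two vertices of the other part. Hence two vertices from the same part determine the copy, and there are at most $\binom n2$ copies.

For the lower bound, start with the point-line incidence graph in which $(x,a)$ is adjacent to $(y,b)$ if $a+b=xy$. Here two vertices have at most one common neighbor. Now color the first coordinates with $0,1,\ldots,t-1$, and subtract the product of the two colors from the right-hand side. Two vertices then have at most one common neighbor \emph{of each color}, so the graph is $K_{2,t+1}$-free for every coloring. On the other hand, if $x$ and $y$ run through arithmetic progressions with reciprocal differences, each colored $0,1,\ldots,t-1$ in order, then the product of the colors cancels the cross term in $xy$ and we obtain a $K_{t,t}$. A random coloring has many such progressions.

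Several ingredients have precedents. The closest is Taranchuk's graph $a+b=L(xy)$, with $L$ an $\F_t$-linear map, which he notes is isomorphic to a graph of Lazebnik and Mubayi~\cite{LM02}. We bound common neighborhoods by the same subtraction, and our progressions take the place of his $\F_t$-lines. Allen, Keevash, Sudakov, and Verstra\"ete~\cite{AKSV14} built $K_{2,2t+1}$-free graphs by placing $C_4$-free graphs between several vertex classes and bounding common neighbors class by class. Finally, our graph is still a point-plane incidence graph, and our first moment count parallels the count of lines and their duals in \cite{PTY26}. The new step is the use of colorings in place of random polynomials or subfields.

The same idea applies to $K_{3,t+1}$-free graphs. In the appendix, which is not needed for \cref{thm:main}, we use it to show that $\ex(n,K_{4,4},K_{3,5})=\Theta(n^3)$, a case left open in \cite{HHW26,WYZ26}.

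\section{Incidence graphs from colorings}
\label{sec:construction}

Let $p\geq t$ be a prime and let $T=\{0,1,\ldots,t-1\}\subseteq\F_p$. Given colorings $f,g\colon\F_p\to T$, call a triple $(\alpha,\beta,\gamma)\in\F_p^3$ with $\beta\neq0$ \emph{good} if
\[
f(\alpha+i\beta)=g(\gamma+i/\beta)=i\qquad\text{for all }i\in T.
\]

\begin{proposition}\label{prop:coloring}
There are colorings $f,g\colon\F_p\to T$ with at least $t^{-2t}p^2(p-1)$ good triples.
\end{proposition}

This is just the average over all colorings, as we check in \cref{sec:coloring}. We first derive the theorem.

\begin{proof}[Proof of \cref{thm:main}]
Let $n\geq 8t^2$. By Bertrand's postulate there is a prime $p$ with $n/8\leq p^2\leq n/2$; note that $p\geq t$. Take $f,g$ as in \cref{prop:coloring}. Let $G$ be the bipartite graph whose sides $X,Y$ are copies of $\F_p^2$, with $(x,a)\in X$ adjacent to $(y,b)\in Y$ if
\begin{equation}\label{eq:edge}
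a+b=xy-f(x)g(y).
\end{equation}

To see that $G$ is $K_{2,t+1}$-free, let $(y,b)$ be a common neighbor of distinct vertices $(x,a),(x',a')\in X$. Then $x\neq x'$, as otherwise \eqref{eq:edge} would also give $a=a'$. Subtracting the two instances of \eqref{eq:edge} gives
\[
(x-x')y=a-a'+\bigl(f(x)-f(x')\bigr)g(y).
\]
Thus the color $g(y)$ determines $y$, which in turn determines $b$ by \eqref{eq:edge}. There are $t$ colors, so there are at most $t$ common neighbors. By symmetry, the same holds for two vertices of $Y$.

To find copies of $K_{t,t}$, take a good triple $(\alpha,\beta,\gamma)$ and any $c\in\F_p$. For $i,j\in T$, set
\[
u_i=(\alpha+i\beta,\ \alpha\gamma+i\beta\gamma+c)\in X,
\qquad
v_j=(\gamma+j/\beta,\ j\alpha/\beta-c)\in Y.
\]
The first coordinates of $u_i$ and $v_j$ have colors $i$ and $j$, so for this pair \eqref{eq:edge} is the identity
\[
\alpha\gamma+i\beta\gamma+j\alpha/\beta=(\alpha+i\beta)(\gamma+j/\beta)-ij.
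\]
Hence these $2t$ distinct vertices span a $K_{t,t}$. Different choices of $(\alpha,\beta,\gamma,c)$ give different copies, since the colors identify $u_0,u_1,v_0$ within the copy, and these vertices determine $\alpha,\beta,\gamma,c$.

So $G$ has $2p^2\leq n$ vertices, and the number of copies of $K_{t,t}$ in $G$ is at least
\[
t^{-2t}p^3(p-1)\geq\frac{n^2}{128\,t^{2t}}.
\]
Adding isolated vertices gives the required graph on exactly $n$ vertices.
\end{proof}

\section{Colorings via averaging}
\label{sec:coloring}

\begin{proof}[Proof of \cref{prop:coloring}]
Choose all values of $f$ and $g$ independently and uniformly from $T$. A triple with $\beta\neq 0$ is good when $f$ and $g$ each take prescribed values at $t$ distinct points, which happens with probability $t^{-2t}$. The expected number of good triples is therefore $t^{-2t}p^2(p-1)$, and some choice of $f,g$ has at least this many.
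\end{proof}

This finishes the proof of \cref{thm:main}. We remark that averaging over a smaller family of colorings gives a much better constant. Identify $\F_p$ with $\{0,\ldots,p-1\}$ and let $r(x)\in T$ be the remainder of $x$ modulo $t$. Let $P$ be the set of integer pairs $(\alpha,\beta)$ with
\[
0\leq\alpha<\frac p2,\qquad 0<\beta<\frac p{2t},\qquad \alpha\equiv0\pmod t,\qquad \beta\equiv1\pmod t.
\]
Then $|P|=(1+o(1))p^2/(4t^3)$ as $p\to\infty$, and $r(\alpha+i\beta)=i$ for all $(\alpha,\beta)\in P$ and $i\in T$. By the pigeonhole principle, there is $\lambda\in\F_p^\times$ such that at least $|P|^2/p$ ordered pairs $(\alpha,\beta),(\alpha',\beta')\in P$ satisfy $\beta\beta'=\lambda$ in $\F_p$. For the colorings $f(x)=r(x)$ and $g(y)=r(\lambda y)$, these pairs give distinct good triples $(\alpha,\beta,\alpha'/\lambda)$, so $G$ has at least $|P|^2$ copies of $K_{t,t}$. By the prime number theorem we may choose $p$ with $(1-o(1))n\leq 2p^2\leq n$, and so for every fixed $t\geq3$,
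\begin{equation}\label{eq:poly}
\ex(n,K_{t,t},K_{2,t+1})\geq(1-o(1))\frac{n^2}{64t^6}.
\end{equation}

\section{Concluding remarks}

The argument of \cite{PTY26} gives the constant $(t!)^{-2}$, up to factors polynomial in $t$. For prime powers $t$, Taranchuk~\cite{Tar26} obtained a constant of order $t^{-6}$ for all large $n$, and \eqref{eq:poly} extends this order to every $t$. He also showed that the constant is asymptotically $1/(2t(t-1))$ when $t$ is a prime power and $n$ runs through the odd powers of $t$. He conjectured the same value in general, and our argument does not reach it.

Pohoata, Tidor, and Yu also raised the following problem.

\begin{question}[\cite{PTY26}]\label{ques:larger-s}
Does $\ex(n,K_{t,t},K_{s,t+1})$ have order $n^s$ whenever $3\leq s<t$?
\end{question}

For $s=3$, following the work in \cite{JLY26}, Hou, Hu, and Wang~\cite{HHW26} gave a positive answer for even $t\geq6$, and Wang, Yang, and Zhou~\cite{WYZ26} did so for all $t\geq5$. \Cref{prop:three} below covers every even $t\geq 4$, and so supplies the remaining value $t=4$. We do not know how to treat $s\geq4$ by this method.

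\appendix

\section{\texorpdfstring{$K_{3,t+1}$-free graphs for even $t$}{K3,t+1-free graphs for even t}}

We now let $x$ and $y$ in \eqref{eq:edge} range over an elliptic paraboloid, a surface also used in \cite{JLY26}. Three vertices will then have at most two common neighbors of each color.

\begin{proposition}\label{prop:three}
If $t\geq4$ is even, then $\ex(n,K_{t,t},K_{3,t+1})=\Theta_t(n^3)$.
\end{proposition}

\begin{proof}
In a $K_{3,t+1}$-free graph, three vertices from the same part determine a copy of $K_{t,t}$, which gives the upper bound. By Bertrand's postulate, it remains to find for each large prime $p$ a $K_{3,t+1}$-free graph with $2p^3$ vertices and $\Omega_t(p^9)$ copies of $K_{t,t}$.

Write $t=2k$. Fix a nonsquare $\nu\in\F_p$ and put $N(z)=z_1^2-\nu z_2^2$ for $z\in\F_p^2$. This is the norm form of $\F_{p^2}$, so it vanishes only at $0$ and takes each nonzero value $p+1$ times. Let
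\[
C=\{(z,N(z)):z\in\F_p^2\}\subseteq\F_p^3.
\]
A vertical line meets $C$ once, and on any other line the equation of $C$ has degree exactly two. Thus no three points of $C$ are collinear.

Choose independent uniform $k$-element sets $I,J\subseteq\F_p$, and then independent uniform colorings $f\colon C\to I$ and $g\colon C\to J$. Let $G$ be the bipartite graph on two copies of $C\times\F_p$ in which $(x,a)$ is adjacent to $(y,b)$ if
\[
a+b=x\cdot y-f(x)g(y).
\]

If three vertices on the left have a common neighbor $(y,b)$, then their first coordinates $x,x',x''\in C$ are distinct, so $x-x'$ and $x-x''$ are linearly independent. By subtraction, the color $g(y)$ determines $(x-x')\cdot y$ and $(x-x'')\cdot y$. This confines $y$ to a line, leaving at most two choices for $(y,b)$ in each of the $k$ colors. The right side is symmetric, so $G$ is $K_{3,t+1}$-free.

The copies of $K_{t,t}$ will come from plane sections of $C$. Consider a plane $\Pi=\{x:x\cdot v=e\}$ whose normal has the form $v=(v_1,v_2,1)$. Completing the square, we have $(z,N(z))\in\Pi$ if and only if $N(z-z^*)=e+N(z^*)$, where $z^*\in\F_p^2$ depends only on $v$. Call $\Pi$ \emph{rich} if $e+N(z^*)\neq0$. Each such $v$ is the normal of $p-1$ rich planes, and each rich plane contains $p+1$ points of $C$.

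We claim that a nonconstant affine function $\varphi$ on a rich plane $\Pi$ takes at least $(p-1)/2$ values exactly twice on $C\cap\Pi$. Indeed, in the coordinate $z$ on $\Pi$, the level sets of $\varphi$ are the lines in some direction $w$. As $N(w)\neq0$, we can extend $w$ to a basis $w,w'$ that is orthogonal for $N$. Write $z-z^*=\sigma w+\tau w'$. The level sets are obtained by fixing $\tau$, and $C\cap\Pi$ is given by $\sigma^2N(w)+\tau^2N(w')=e+N(z^*)$. At most two of the $p+1$ solutions have $\sigma=0$, and the others form pairs $(\pm\sigma,\tau)$. This proves the claim.

Say that $\varphi$ \emph{matches} $f$ if they agree on at least $t$ points of $C\cap\Pi$. This holds if every element of $I$ is taken twice by $\varphi$ on $C\cap\Pi$ and $f=\varphi$ on the resulting $2k$ points. By the claim, $\varphi$ matches $f$ with probability at least
\[
\binom{(p-1)/2}{k}\binom pk^{-1}k^{-2k}=\Omega_t(1).
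\]
The same definition and bound apply to $g$.

There are $p(p^2-1)$ ordered pairs of vectors $v,v'$ with last coordinate $1$ and $v\cdot v'=0$. They are the normals of $\Omega(p^5)$ ordered pairs of rich planes $\Pi,\Pi'$. For each such pair of planes, the dot product on $v^\perp\times (v')^\perp$ has left kernel $v^\perp\cap\F_pv'=\F_pv'$, and hence has rank one. So we can fix points $x_0\in\Pi$, $y_0\in\Pi'$ and nonconstant affine functions $\varphi_0$ on $\Pi$ and $\psi_0$ on $\Pi'$ with
\[
(x-x_0)\cdot(y-y_0)=\varphi_0(x)\psi_0(y)\qquad\text{for all }x\in\Pi,\ y\in\Pi'.
\]
For $\alpha,\beta,\gamma\in\F_p$ with $\beta\neq0$, put $\varphi=\alpha+\beta\varphi_0$ and $\psi=\gamma+\psi_0/\beta$. The cross terms cancel as in \cref{sec:construction}, so we can fix functions $A,B$ with
\[
x\cdot y-\varphi(x)\psi(y)=A(x)+B(y)\qquad\text{for all }x\in\Pi,\ y\in\Pi'.
\]
With probability $\Omega_t(1)$, both $\varphi$ matches $f$ and $\psi$ matches $g$. In that case choose $t$ points $x\in C\cap\Pi$ with $f(x)=\varphi(x)$ and $t$ points $y\in C\cap\Pi'$ with $g(y)=\psi(y)$. For every $c\in\F_p$, the vertices $(x,A(x)+c)$ and $(y,B(y)-c)$ span a $K_{t,t}$.

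Since no three points of $C$ are collinear, this copy determines $\Pi$ and $\Pi'$. Its colors then determine the affine functions $\varphi$ and $\psi$, and hence $\alpha,\beta,\gamma$. Finally, any one of its vertices determines $c$. The $\Omega(p^9)$ choices of $(\Pi,\Pi',\alpha,\beta,\gamma,c)$ therefore contribute $\Omega_t(p^9)$ distinct copies in expectation, and some outcome has at least this many.
\end{proof}

\end{document}
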